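# A short proof that FLIP is fast on sparse graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Schwartzman (ESA 2024) bounded the smoothed running time of the FLIP algorithm for local Max-Cut in terms of the arboricity $\alpha$ of the graph. We give a short, self-contained proof of his theorem that uses no vertex layering, no auxiliary potential function and no union bound. It also gives a stronger result: the expected number of flips is at most $\phi\, m n^3 e^{4\alpha}$. This is polynomial for $\alpha=O(\log n)$, whereas the previous bound required $\alpha=O(\log^{1-\delta}n)$.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m\ge1$ edges. Its *arboricity* $\alpha$ is the least number of forests into which $E$ can be partitioned. The edge weights $w_e\in[-1,1]$ are independent random variables, each with density at most $\phi$. Necessarily $\phi\ge1/2$.

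A *flip* moves one vertex to the other side of a cut, and its *gain* is the resulting change in the weight of the cut. The FLIP algorithm starts from any cut and performs flips of positive gain until none exists. Let $T=T(w)$ be the length of the longest execution, over all initial cuts and all choices of flips.

### Previous results

For general graphs, Etscheid and Röglin [7] proved the smoothed bound $\phi n^{O(\log n)}$, and Chen et al. [3] improved it to $\phi n^{O(\sqrt{\log n})}$. Polynomial bounds are known for complete graphs [1, 2] and for graphs of logarithmic maximum degree [5, 8]. In particular, Giannakopoulos, Grosz and Melissourgos [8] obtain $O(\phi\,2^{\Delta}nm^2)$ for maximum degree $\Delta$.

The best previous bound in terms of arboricity is the following. I know of no proof of it other than the original one.

**Theorem A (Schwartzman [9]).** *For every $\beta\in[2,n]$, in expectation and with high probability,*
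$$T\le \phi\, n^{O\left(1+\frac{\beta\alpha}{\log n}+\log_\beta\alpha\right)}.$$

(The term $1$ is implicit in [9]; see Section 3.) This bound is polynomial when $\alpha=O(\log^{1-\delta}n)$ for a constant $\delta>0$. For $\alpha=\Theta(\log n)$, the bound stated in [9] is $\phi n^{O(\log\log n)}$, and no choice of $\beta$ makes it polynomial.

### What is new

We give a simpler proof of a stronger statement.

**Theorem 1.** $\ \mathbb E[T]\le \phi\, m n^3e^{4\alpha}$.

Since $m\le n^2$, this gives $\mathbb E[T]\le\phi\, n^{5+4\alpha/\ln n}$. By Markov's inequality, for every $c>0$ we have $T\le\phi\, n^{5+c+4\alpha/\ln n}$ with probability at least $1-n^{-c}$. Both parts of Theorem A follow for all $\beta$ at once, because $\beta\ge2$ and $\log_\beta\alpha\ge0$.

Theorem 1 also shows that FLIP has polynomial smoothed complexity on all graphs of arboricity $O(\log n)$. To my knowledge this is new.

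The idea is to work with the *expected* number of flips of each vertex. A vertex can flip very often only if its neighbours keep presenting it with different configurations, so the neighbours must flip often too. This gives one inequality per vertex, and adding these inequalities proves the theorem.

## 2. Proof of Theorem 1

We use the convention $0\ln 0=0\ln(1/0)=0$. The only analytic tool is the inequality $\ln t\le t-1$.

**Lemma 2.** *Let $\Lambda$ be a random vector in $\{-1,0,1\}^d$ that takes each value with probability at most $\rho$, and let $p_u=\Pr[\Lambda(u)\ne0]$. Then $\ln(1/\rho)\le 2\sum_u\sqrt{p_u}$.*

*Proof.* Let $Q$ be the product distribution whose coordinate $u$ equals $-1,0,1$ with probabilities $p_u/2,\ 1-p_u,\ p_u/2$. Then $Q(\Lambda)>0$ almost surely, and
$$\mathbb E\ln\frac{Q(\Lambda)}{\rho}\le\mathbb E\,\frac{Q(\Lambda)}{\rho}-1\le\sum_\lambda Q(\lambda)-1=0 .$$
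Hence
$$\ln\frac1\rho\le\mathbb E\ln\frac1{Q(\Lambda)}=\sum_u\left(p_u\ln2+2p_u\ln\frac1{\sqrt{p_u}}+(1-p_u)\ln\frac1{1-p_u}\right).$$
By $\ln t\le t-1$, the three terms are at most $p_u$, $\ 2\sqrt{p_u}-2p_u$ and $p_u$, respectively. ∎

For each $w$, fix a longest execution. We break ties by a fixed order, so all the counts below are measurable functions of $w$. No cut repeats, so $T<2^n$. The gains sum to the difference of two cut weights, which is at most $\sum_e|w_e|\le m$.

Let $\mu_v$ be the expected number of flips of $v$, and put
$$K=\phi mn\ge1,\qquad s_v=\sqrt{\mu_v/K}.$$
We will show that every vertex $v$, with neighbourhood $N(v)$, satisfies
$$s_v\ln s_v\ \le\ \sum_{u\in N(v)}\min(s_u,s_v). \tag{1}$$
This is trivial if $\mu_v=0$, so fix $v$ with $\mu_v>0$.

**Step 1: no type of flip occurs often.** The $i$-th flip of $v$ has gain
$$g_i=\sigma_i\cdot w:=\sum_{u\in N(v)}\sigma_i(u)\,w_{uv},$$
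where $\sigma_i(u)=1$ if $u$ and $v$ are on the same side just before this flip, and $\sigma_i(u)=-1$ otherwise. For $i\ge2$, define the *type* of this flip to be
$$\tfrac12(\sigma_{i-1}+\sigma_i)\in\{-1,0,1\}^{N(v)}.$$
Give the first flip type $0$. Let $X_\lambda$ be the number of flips of $v$ of type $\lambda$. We claim that
$$\mathbb E[X_\lambda]\le K\quad\text{for every }\lambda. \tag{2}$$

If the $i$-th flip has type $\lambda$ and $i\ge2$, then $\lambda\cdot w=(g_{i-1}+g_i)/2>0$. In particular, $X_0\le1\le K$.

Now let $\lambda\neq0$ and $k\ge1$. The positive numbers $(g_{i-1}+g_i)/2$ sum to at most $m$, so $X_\lambda\ge k$ implies $0<\lambda\cdot w\le m/k$. Choose $u$ with $\lambda(u)=\pm1$ and condition on all weights except $w_{uv}$. The last event then confines $w_{uv}$ to an interval of length $m/k$, so it has probability at most $\phi m/k$. Therefore
$$\mathbb E[X_\lambda]=\sum_{k=1}^{2^n-1}\Pr[X_\lambda\ge k]\le\phi m\sum_{k=1}^{2^n-1}\frac1k\le\phi mn=K .$$

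**Step 2: proof of (1).** Since $\sum_\lambda\mathbb E[X_\lambda]=\mu_v$, we can define a random vector $\Lambda$ by
$$\Pr[\Lambda=\lambda]=\mathbb E[X_\lambda]/\mu_v .$$
By (2), it takes each value with probability at most $K/\mu_v=1/s_v^2$.

If a neighbour $u$ does not flip between the $(i-1)$-th and $i$-th flips of $v$, then $\sigma_i(u)=-\sigma_{i-1}(u)$, so the type of the $i$-th flip vanishes at $u$. These time intervals are disjoint for different $i$. Hence the number of flips of $v$ whose type is nonzero at $u$ is at most the number of flips of $u$. It is also at most the number of flips of $v$. Taking expectations,
$$\Pr[\Lambda(u)\ne0]\le\frac{\min(\mu_u,\mu_v)}{\mu_v}=\left(\frac{\min(s_u,s_v)}{s_v}\right)^2 .$$
Lemma 2 now gives $2\ln s_v\le2\sum_{u\in N(v)}\min(s_u,s_v)/s_v$, which is (1).

**Step 3: sum over the vertices.** In a forest, root each tree and charge each edge to its child endpoint. No vertex is charged twice, so the sum of $\min(s_u,s_v)$ over the edges $uv$ of the forest is at most $\sum_v s_v$. Since $E$ is a union of $\alpha$ forests, summing (1) over $v$ gives
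$$\sum_v s_v\ln s_v\le2\sum_{uv\in E}\min(s_u,s_v)\le2\alpha\sum_v s_v .$$
With $A=e^{2\alpha}$, this says $\sum_v s_v\ln(A/s_v)\ge0$. But $s_v\ln(A/s_v)\le A-s_v$, again by $\ln t\le t-1$. Thus $\sum_v s_v\le nA$, and
$$\mathbb E[T]=\sum_v\mu_v=K\sum_v s_v^2\le K(nA)^2=\phi\, mn^3e^{4\alpha}.\qquad∎$$

## 3. Comparison and credit

**What has been removed.** The proof in [9] has four stages.

1. It peels the graph into about $\log_\beta n$ layers, so that each vertex has at most $2\beta\alpha$ neighbours in its own and later layers.
2. It takes a union bound over $3^{2\beta\alpha}$ coefficient vectors per vertex, to show that certain "good" pairs of flips have large gain.
3. It labels vertices active or inactive during the execution. An exponentially weighted potential function over the layers then shows that every long stretch of flips contains a good pair.
4. It recovers the expectation from a family of tail bounds.

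The proof above has no counterpart to the layers, the parameter $\beta$, the good pairs, the active vertices or the potential function. It treats all vertices alike and never has to locate a favourable stretch of the execution. Lemma 2 takes the place of the union bound, the tail sum is one line in Step 1, and arboricity enters only in the first display of Step 3. The loss $n^{O(\log_\beta\alpha)}$ in Theorem A comes from the potential function and disappears with it.

**What is borrowed.** Adding the gains of two consecutive flips of a vertex, so that its stationary neighbours cancel, is due to Etscheid and Röglin [7] and is also the starting point of [9]. The interval estimate and the harmonic tail sum in Step 1 are standard in smoothed analysis; see [6, 7, 8]. Lemma 2 is the textbook argument for subadditivity of entropy, written out for the case we need. The forest charging in Step 3 is the argument that Chiba and Nishizeki [4] used with degrees in place of the $s_v$. The new ingredient is inequality (1) between the expected flip counts.

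**The constant term in Theorem A.** The exponent is printed in [9] as $O(\beta\alpha/\log n+\log_\beta\alpha)$, and the proof there absorbs fixed powers of $n$ into it. The printed form agrees with our statement of Theorem A whenever $\beta\alpha/\log n+\log_\beta\alpha$ is bounded below by a positive constant.

If this quantity tends to $0$, the constant term is necessary. In that case $\alpha=o(\log n)$. Take the disjoint union of the complete graph $K_{2\alpha}$, which has arboricity $\alpha$, and a matching with $\lfloor n/2\rfloor-\alpha$ edges. Let the weights be uniform on $[0,1]$, so that $\phi=1$. From the empty cut, FLIP needs one flip for each matching edge, so $T=\Omega(n)$ rather than $n^{o(1)}$.
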